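# A topological Mott insulator as the exact large-N ground state of a Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological Mott insulator is a spin liquid whose spinons form a three-dimensional topological insulator. Its occurrence in Hubbard models has so far been inferred from slave-rotor mean-field theory. We prove that it is the ground state of a two-orbital SU(N) Hubbard model on the cubic lattice, in the limit of large N and strong repulsion and for an open range of couplings. The model contains only nearest-neighbor hopping and on-site terms. No ansatz is made: dimerization, flux patterns, flavor order and collapse into chains or layers are all excluded, uniformly in the volume. Both the strong and the weak phase are obtained, and the emergent gauge field is shown to have a positive magnetic stiffness.

---

Fermionic atoms in optical lattices can carry many internal states that interact almost identically [1]. Alkaline-earth atoms, for example, give access to two-orbital Hubbard models with SU(N) symmetry [2]. Large N suppresses magnetic order and also supplies a small parameter, so these models are a natural place to look for spin liquids [3–5].

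A much-studied candidate arises when repulsion acts on a topological insulator [6]. Pesin and Balents proposed that the charge may localize while neutral fermionic spinons keep a topological band structure [7]. This *topological Mott insulator* (TMI) is a U(1) spin liquid whose emergent gauge field has axion angle θ = π [8]. Scheurer, Rachel and Orth brought the idea to cold atoms [9]. They designed a layered lattice that interpolates between two- and three-dimensional topological insulators, and found weak and strong TMI phases within slave-rotor theory [10].

The microscopic evidence for the TMI is of this mean-field kind [7,9,11,12]; see Ref. [13] for a review. Studies of gauge fluctuations take the saddle point as given [14,15]. Exactly soluble fractionalized insulators exist, but their gauge group is discrete [16]. Large N does not settle the matter by itself, because one must still find the lowest saddle point. For half-filled single-orbital antiferromagnets this is generally a dimer crystal [17]. Large-N spin liquids have been found at other fillings by numerical searches [4,5].

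In this Letter we solve this global minimization for a model of a topological insulator, and show that the solution describes the true ground state as N → ∞. To our knowledge, this is the first derivation of a TMI from a Hubbard Hamiltonian without an uncontrolled approximation.

We place on each site of an L × L × L cubic lattice two orbitals τ = ±, a spin 1/2, and N flavors. Let $\Gamma_0=\tau_z$, $\Gamma_a=\tau_x\sigma_a$ and $T_a=(\Gamma_0+i\Gamma_a)/2$ for $a=x,y,z$. The Hamiltonian is

$$
H=-t\sum_{i,a}\big(c^\dagger_{i+a}T_ac_i+{\rm H.c.}\big)+\sum_i\Big[\lambda\,(n_{i+}-n_{i-})+\frac U2(n_i-2N)^2+\frac V2(n_{i+}-n_{i-})^2\Big]. \tag{1}
$$

Here $n_{i\pm}$ are the orbital occupations and $n_i=n_{i+}+n_{i-}$. Atoms in the same orbital repel with strength $U+V$, and atoms in different orbitals with strength $U-V$. The model is invariant under SU(N) and under time reversal. We work at half filling with periodic boundaries.

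Without interactions, each flavor has the lattice Dirac Hamiltonian [18,19]

$$
h(\boldsymbol k)=m\Gamma_0-\sum_a\chi_a\,(\Gamma_0\cos k_a+\Gamma_a\sin k_a), \tag{2}
$$

with $m=\lambda$ and $\chi_a=t$. A four-band Dirac theory also governs the dimensional crossover of Ref. [9]. Suppose that

$$
\chi_a+\chi_b<m<\chi_x+\chi_y+\chi_z\qquad\text{for all }a\ne b. \tag{3}
$$

Then every $\chi_a$ is positive, the spectrum is gapped, and the bands are inverted only at $\boldsymbol k=0$. By the parity criterion [20], this is a strong topological insulator with indices (1;000).

We now turn to strong coupling, described by the three ratios

$$
\epsilon=\frac{Nt}{U},\qquad \kappa=\frac{UV}{t^2},\qquad \eta=\frac{\lambda}{2NV}.
$$

For $\epsilon\to0$ and $N\to\infty$, the energy per site in units of $2N^2t^2/U$ depends only on the density matrix $\rho$ of a single flavor:

$$
\mathcal E[\rho]=\text{site average of }\Big[\kappa(p_i-\eta)^2-\sum_a|b_{i,a}|^2\Big]. \tag{4}
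$$

Here $p_i=-\frac12\langle c_i^\dagger\Gamma_0c_i\rangle$ and $b_{i,a}=\langle c^\dagger_{i+a}T_ac_i\rangle$ are one-flavor expectation values. The functional is not convex, and the competition between states is real. At $\lambda=V=0$, Rokhsar's argument [17] shows that isolated dimers minimize it. Our main result identifies a regime in which the TMI wins.

**Theorem.** *For every $\kappa>25/12$ there is a nonempty open interval of $\eta$ with the following properties. Take any ground states of (1), and let $N\to\infty$, $L\to\infty$ and $\epsilon\to0$ at arbitrary relative rates.*

*(i) The charge is frozen. The site average of $\langle(n_i-2N)^2\rangle$ is at most $C\epsilon^2$. Doping by $\delta$ atoms per site costs at least $U(|\delta|/4-C\epsilon^2)$ per site. The constant $C$ does not depend on $N$, $L$ or $\epsilon$.*

*(ii) The spinons form a Fermi sea. Average the ground state over translations and flavor permutations. On local observables that are even in each flavor, every limit point is a mixture of states in which all flavors fill the lower bands of one Hamiltonian (2). This holds up to a site-dependent phase common to all flavors.*

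*(iii) The spinon bands are topological. Every $(m,\chi)$ in the mixture obeys (3).*

The proof, given in the Supplemental Material, has four steps.

1. Reflection positivity reduces arbitrary complex bond amplitudes to flux-free patterns of period two. This step builds on Refs. [21–25].
2. A matrix arithmetic–geometric mean inequality, applied to a transfer matrix, shows that dimerization strictly raises the energy.
3. Three amplitudes $\chi_a$ remain. An explicit inequality shows that the topological region beats all trivial bands, including chains and layers.
4. A canonical transformation and the quantum de Finetti theorem connect (4) to the Hamiltonian (1).

The location of the window is explicit. Let $f(m,\chi)$ be the Brillouin-zone average of the positive eigenvalue of (2). Let $\chi^*$ maximize $f(1,\chi)$ on the sphere $|\chi|^2=12/25$, and define $\mu$ by $\nabla_\chi f(1,\chi^*)=\mu\chi^*$. Then the interval contains

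$$
\eta^*=\partial_mf(1,\chi^*)+\mu/\kappa . \tag{5}
$$

If $\chi^*$ is the isotropic point, which we neither prove nor need, then $\eta^*\approx0.82+0.7/\kappa$.

For odd N the total spinon index is (1;000), and we obtain the *strong* TMI. To obtain the weak phase, reverse the sign of the interlayer hopping for one flavor. For even L this is the unitary change $c_i\to(-1)^{i_z}c_i$ of that flavor. The interaction is unaffected, so the theorem still applies, but the band inversion of that flavor moves to $(0,0,\pi)$. For even N the total index becomes (0;001), which is the *weak* TMI.

The phases of the bond amplitudes form the emergent U(1) gauge field. We prove that any pattern of plaquette fluxes $B$ raises the spinon energy by at least

$$
K\,(1-\cos B)\quad\text{per plaquette and flavor, on average, with }K>0. \tag{6}
$$

The gauge action is therefore proportional to N, and all fields that carry gauge charge are gapped. In this situation the standard 1/N argument gives a stable Coulomb phase in three dimensions [26], with $\theta=N\pi$ [18]. The bulk–boundary correspondence for (2) gives N neutral Dirac cones on each surface.

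The state can be recognized from equal-time correlations. By (i), the one-atom coherence $\langle c_i^\dagger c_j\rangle$ between different sites vanishes in the limit. By (ii), the flavor-exchange correlator $\langle (c^\dagger_{i\alpha}c_{i\beta})(c^\dagger_{j\beta}c_{j\alpha})\rangle$, with $\alpha\neq\beta$ and $i\neq j$, tends to $-{\rm tr}(P_{ij}P_{ji})$ averaged over the mixture. Here $P$ is the projector on the lower bands of (2). The atoms are thus localized, while their internal correlations are those of a topological band insulator.

The result has definite limits. The theorem concerns local bulk correlations as $N\to\infty$. The survival of the photon to infinite distances at fixed N rests on the 1/N argument and is not proved here. We do not determine the width of the window or how large N must be, and we do not decide whether the two-component model of Ref. [9] has a TMI.

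In summary, on-site repulsion alone turns the standard lattice model of a topological insulator into a topological Mott insulator, in a limit where the statement can be proved. Finding the smallest N at which this phase persists is the natural next step toward an optical-lattice experiment.

---

# Supplemental Material

## S1. Reflection positivity and the cost of flux

We consider one-particle operators

$$
h=\sum_i m_i|i\rangle\langle i|\,\Gamma_0-\sum_{i,a}\big(\chi_{i,a}|i+a\rangle\langle i|\,T_a+{\rm H.c.}\big)
$$

with bounded real $m_i$ and bounded complex $\chi_{i,a}$. The coefficients may be random, with a translation-invariant distribution. This covers periodic, incommensurate and disordered patterns. We write $\mathbb E$ for the expectation and $\overline{\rm tr}$ for the trace per site.

Let $\beta_i=(\beta_{a\pm})$ list the moduli of the six bonds at site $i$, and put $|\beta|^2=\frac12\sum_{a,\pm}\beta_{a\pm}^2$. Let $h(m,\beta)$ be the operator with uniform mass $m$ whose bonds along each axis $a$ alternate between $\beta_{a+}$ and $\beta_{a-}$. Define

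$$
f(m,\beta)=\tfrac14\overline{\rm tr}\,|h(m,\beta)|,\qquad \ell_\omega(h)=\overline{\rm tr}\,\log(1+h^2/\omega^2).
$$

We call $\beta$ *uniform* if $\beta_{a+}=\beta_{a-}$ for all $a$. In that case $f$ is the function of the main text. We will use

$$
\overline{\rm tr}\,|h|=\frac1\pi\int_0^\infty\ell_\omega\,d\omega,\qquad \ell_\omega=\frac{\overline{\rm tr}\,h^2}{\omega^2}-\frac{\overline{\rm tr}\,h^4}{2\omega^4}+\dots\quad(\omega\text{ large}). \tag{S1}
$$

The fourth moment is a sum over closed walks. Write $s=|\chi|^2$. Since $T_a^2=0$ and $\Gamma_0T_a\Gamma_0=T_a^\dagger$, the walks that enclose no area give only the following terms:

- $m_i^4$, and $m_i^2s$ for a bond at site $i$;
- $ss'$ for perpendicular bonds that meet at a site;
- $4s^2$ for each bond.

A plaquette with consecutive bonds 1,…,4 gives $-4\,{\rm Re}(\chi_1\chi_2\bar\chi_3\bar\chi_4)$, because ${\rm tr}(T_b^\dagger T_a^\dagger T_bT_a)=-1/2$.

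**Lemma 1.** *For every $\omega>0$, $\ \ell_\omega(h)\le\mathbb E\,\ell_\omega(h(m_0,\beta_0))$, where 0 is the origin. Hence $\frac14\overline{\rm tr}|h|\le\mathbb E f(m_0,\beta_0)$. Suppose that equality holds in the last bound and that no bond vanishes. Then, almost surely, every plaquette has zero flux and equal moduli on opposite edges.*

*Proof.* Split each bond as $\chi_{i,a}=\bar\xi_{i+a,-a}\,\xi_{i,+a}$, with both factors of modulus $|\chi_{i,a}|^{1/2}$. All variables are then attached to sites. Take the variables in a box of even side, glue the box into a torus with antiperiodic signs, and set $\mathcal Z=|\det(h+i\omega)|$.

Cut the torus into halves $A$ and $B$ by two planes that bisect bonds of direction $a$. A gauge transformation moves the antiperiodic sign onto the second plane. Identify $B$ with $A$ by the mirror map combined with $\Gamma_a$. Let $\pi_a^\pm=(1\pm i\Gamma_0\Gamma_a)/2$, which are complementary projectors. We have

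$$
-\Gamma_a\Gamma_0\Gamma_a=\Gamma_0,\qquad -\Gamma_aT_b\Gamma_a=T_b\ \ (b\neq a),\qquad -\Gamma_aT_a\Gamma_a=T_a^\dagger,
$$

as well as $\Gamma_aT_a=i\pi_a^+$ and $\Gamma_aT_a^\dagger=-i\pi_a^-$. Consequently

$$
h\cong\begin{pmatrix}h_A&iW_A^\dagger W_B\\-iW_B^\dagger W_A&-h_B\end{pmatrix}.
$$

Here $h_B$ is the operator of the mirrored configuration of $B$. The map $W$ acts on the two boundary layers as $\xi\pi_a^+$ and $\xi\pi_a^-$ respectively, with $\xi$ the half-bond at the cut. Put $X=W(h+i\omega)^{-1}W^\dagger$ for each half. The Schur complement gives

$$
\mathcal Z=|\det(h_A+i\omega)|\,|\det(h_B+i\omega)|\,|\det(1+X_AX_B^\dagger)|.
$$

The Cauchy–Binet formula implies $|\det(1+X_AX_B^\dagger)|^2\le\det(1+X_AX_A^\dagger)\det(1+X_BX_B^\dagger)$. Thus $\mathcal Z^2\le\mathcal Z_A\mathcal Z_B$, where $\mathcal Z_A$ belongs to the configuration made of $A$ and its mirror image, and likewise for $B$.

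The chessboard argument [24] now bounds $\mathcal Z$ by the geometric mean, over layers, of $\mathcal Z$ for the configuration generated by reflecting a single layer. To see this, maximize the ratio of the two sides over all arrangements of the given layers and their mirror images. Reflection maps maximizers to maximizers. Repeated reflection produces a fully reflected arrangement, for which the ratio is 1.

Applying this along all three axes gives the geometric mean over sites $i$ of $\mathcal Z$ for $h(m_i,\beta_i)$. Take logarithms and expectations, and let the box grow. The gluing is a perturbation of rank proportional to the surface, so it drops out. This proves the inequality for $\ell_\omega$, and (S1) gives the one for $f$.

Equality for $f$ forces equality at every $\omega$, and hence equality of the fourth moments. The walks that enclose no area contribute equally to both sides, since each such term depends on the variables of one site. The remaining difference is

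$$
4\sum_{a<b}\mathbb E\Big[\tfrac14(s_1+s_3)(s_2+s_4)-{\rm Re}(\chi_1\chi_2\bar\chi_3\bar\chi_4)\Big]. \tag{S2}
$$

The bracket is nonnegative. It vanishes only if $s_1=s_3$, $s_2=s_4$ and the flux is zero. ∎

*Derivation of (6).* Let $h_0$ be the operator (2) with all $\chi_a>0$. Let $h$ differ from it by arbitrary bond phases, and set $y=\sum_{a<b}\mathbb E(1-\cos B_{ab})$. By Lemma 1, $d(\omega)=\ell_\omega(h_0)-\ell_\omega(h)$ is nonnegative for all $\omega$. By (S2), its leading term at large $\omega$ is $2\omega^{-4}\sum_{a<b}\chi_a^2\chi_b^2\,\mathbb E(1-\cos B_{ab})$.

The Γ-matrix trace of every closed walk is real. A walk of length $2n$ and its reverse therefore depend on the phases only through the cosine of the enclosed flux. That flux is a signed sum of at most $n^2$ plaquette fluxes, so the expectation of one minus its cosine is at most $n^4y$. The term of order $\omega^{-2n}$ in $d$ is thus bounded by $C^ny\,\omega^{-2n}$.

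Hence $d(\omega)\ge c\,y\,\omega^{-4}$ above a fixed frequency, with $c>0$. Integrating over $\omega$ shows that the spinon energy $-\frac12\overline{\rm tr}|h|$ rises by at least $Ky$.

## S2. Absence of dimerization

Let $\bar\beta$ be the uniform pattern with entries $\bar\beta_a=[(\beta_{a+}^2+\beta_{a-}^2)/2]^{1/2}$. Note that $|\bar\beta|=|\beta|$.

**Lemma 2.** *If $\bar\beta_a+\bar\beta_b<m$ for all $a\ne b$, then $f(m,\beta)\le f(m,\bar\beta)$, with equality only if $\beta$ is uniform.*

*Proof.* We remove the dimerization along one axis $a$ at a time. By continuity, it suffices to prove the inequality for $\beta_{a\pm}>0$. Let $S_b$ be the shift along $b$, weighted by the bond amplitudes. Then

$$
D=\Gamma_0(h+i\omega)=m+i\omega\Gamma_0-\sum_b\big(\pi_b^+S_b+\pi_b^-S_b^\dagger\big).
$$

Fix the two transverse Bloch momenta. A layer perpendicular to $a$ then has $2n=16$ states. In the eigenbasis of $\pi_a^\pm$, the part of $D$ inside a layer is

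$$
\begin{pmatrix}M&Y\\-Y^\dagger&M\end{pmatrix},\qquad M=m-\tfrac12\sum_{b\ne a}(S_b+S_b^\dagger).
$$

This form holds because the remaining terms are anti-Hermitian and anticommute with $i\Gamma_0\Gamma_a$. The hypothesis gives $M>0$.

Let $\chi_j$ be the amplitude between layers $j$ and $j+1$. For $\psi_j=(u_j,v_j)$, the equation $D\psi=0$ reads

$$
Mu_j+Yv_j=\chi_{j-1}u_{j-1},\qquad -Y^\dagger u_j+Mv_j=\chi_jv_{j+1}.
$$

Equivalently, $(\chi_ju_j,\,v_{j+1})=\chi_j^{-1}\Lambda(\chi_j^2)\,R\,(\chi_{j-1}u_{j-1},\,v_j)$, where

$$
\Lambda(s)=\begin{pmatrix}s&0\\0&1\end{pmatrix},\qquad R=\begin{pmatrix}M^{-1}&-M^{-1}Y\\-Y^\dagger M^{-1}&M+Y^\dagger M^{-1}Y\end{pmatrix}>0 .
$$

This is the transfer matrix of Wilson fermions [27]. Put $s_\pm=\beta_{a\pm}^2$ and $Q=\Lambda(s_+)R\,\Lambda(s_-)R$. For Bloch factor $\zeta$ along $a$, block elimination gives, up to a constant phase,

$$
\det D(\zeta)=(\beta_{a+}\beta_{a-})^n(\det M)^2\,\zeta^{-n}\det\!\Big(\zeta-\frac{Q}{\beta_{a+}\beta_{a-}}\Big).
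$$

On $|\zeta|=1$ the left side never vanishes for $\omega>0$, and it has winding number zero at large $\omega$. Its winding number is therefore always zero, so exactly $n$ roots lie outside the unit circle. Jensen's formula yields

$$
\big\langle\log|\det D|\big\rangle_\zeta=2\log\det M+\sum_{j=1}^n\log\lambda_j(Q), \tag{S3}
$$

where $\lambda_j$ denotes eigenvalues in decreasing order.

The matrix $Q$ is similar to $X_+X_-$, with $X_\pm=R^{1/2}\Lambda(s_\pm)R^{1/2}>0$. The Bhatia–Kittaneh inequality [28] states that the $j$th singular value of $A^\dagger B$ is at most half that of $AA^\dagger+BB^\dagger$. Taking $A=X_+^{1/2}$ and $B=X_-^{1/2}$ gives

$$
\lambda_j(X_+X_-)\le\lambda_j\big(\tfrac12(X_++X_-)\big)^2 .
$$

Because $\Lambda$ is affine in $s$, the right side is $\lambda_j(Q)$ evaluated with both $s_\pm$ replaced by their mean. By (S3), this replacement cannot decrease $\ell_\omega$.

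The replacement leaves $\overline{\rm tr}\,h^2$ unchanged and lowers $\overline{\rm tr}\,h^4$ by $(s_+-s_-)^2$. If $s_+\ne s_-$, it therefore strictly increases $\ell_\omega$ at large $\omega$, and hence $f$. ∎

## S3. Comparison of the uniform states

For uniform amplitudes and $m=1$, write $c_a=\cos k_a$. Then

$$
f(1,\chi)=\Big\langle\Big[1+|\chi|^2-2\sum_a\chi_ac_a+2\sum_{a<b}\chi_a\chi_bc_ac_b\Big]^{1/2}\Big\rangle_{\boldsymbol k}. \tag{S4}
$$

This is the average of the norm of an affine function of $\chi$, so it is convex. It is also symmetric under permutations and even in each $\chi_a$. It is therefore nondecreasing in each $\chi_a\ge0$. Put $r^2=12/25$.

**Lemma 3.** *Every maximizer of $f(1,\chi)$ on $\{\chi_a\geq0,\ |\chi|=r\}$ obeys (3) with $m=1$.*

*Proof.* On this sphere $\chi_a+\chi_b\le\sqrt2\,r<1$. It remains to exclude $\sum_a\chi_a\le1$.

The radicand in (S4) is nonnegative and affine in each $c_a$. All derivatives of its square root of even order, from the second on, are thus nonpositive in each variable. The standard error formulas [29] then give two rigorous bounds, which can be applied to one variable after another.

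- The $n$-point Gauss–Chebyshev rule, with nodes $\cos[(2j-1)\pi/2n]$ and equal weights, is an *upper* bound.
- The Lobatto rule with nodes $1,\frac12,-\frac12,-1$ and weights $\frac16,\frac13,\frac13,\frac16$ is a *lower* bound.

At the point $\chi=(\frac25,\frac25,\frac25)$ of the sphere, the Lobatto rule gives

$$
\begin{aligned}
1080f\ge{}&162+18\sqrt7+6(\sqrt3+\sqrt{67}+\sqrt{103})+8(\sqrt{13}+\sqrt{73})\\
&+12(\sqrt{19}+\sqrt{39}+\sqrt{87})+24(\sqrt{15}+\sqrt{31}+\sqrt{45}+\sqrt{55})>1231.9 .
\end{aligned}
$$

So the maximum exceeds 1.1406.

Now let $\chi_1\ge\chi_2\ge\chi_3\ge0$ lie on the sphere, with sum at most 1. The Cauchy–Schwarz inequality gives

$$
4\chi_1+\chi_2\le2.86,\qquad3\chi_1+2\chi_2\le2.5,\qquad\chi_1+\chi_2\le0.98 .
$$

Hence $(\chi_1,\chi_2)$ lies in the polygon with corners (0,0), (0.715,0), (0.644,0.284), (0.54,0.44) and (0.49,0.49). By monotonicity we may raise $\chi_3$ to $\min(\chi_2,\,1-\chi_1-\chi_2)$.

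This function is affine on each side of the line $\chi_1+2\chi_2=1$, so by convexity only corners need to be checked. The line adds two corners: $(\frac13,\frac13,\frac13)$, and a point lying componentwise below (0.675, 0.163, 0.163). The corners $(\frac13,\frac13,\frac13)$ and (0.49, 0.49, 0.02) are averages of permutations of (0.54, 0.44, 0.02). At the origin $f=1$.

Four points remain, and we bound them by the Gauss rule. Each number in the last column is a sum over the nodes of $c_1$, rounded up.

| $\chi$ | nodes per axis | upper bound on $f$ |
|---|---|---|
| (0.715, 0, 0) | 4, 1, 1 | 4.536 / 4 |
| (0.675, 0.163, 0.163) | 4, 2, 2 | (3.801 + 2 × 4.534 + 5.348) / 16 |
| (0.644, 0.284, 0.072) | 4, 2, 2 | (3.721 + 4.029 + 5.050 + 5.418) / 16 |
| (0.54, 0.44, 0.02) | 3, 3, 1 | (2.373 + 3.517 + 4.359) / 9 |

All four bounds are below 1.139, and hence below the maximum. ∎

## S4. The global minimum of the large-N energy

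Define

$$
\Phi(m,\beta)=|\beta|^2+2m\eta-\frac{m^2}{\kappa}-2f(m,\beta),\qquad w(\beta)=\max_m\Phi(m,\beta).
$$

Since $f$ is convex, $\Phi$ is strictly concave in $m$. The maximizer $m(\beta)$ is thus unique, and it is continuous in $\beta$ and $\eta$. Also, $f$ is homogeneous of degree one in $(m,\beta)$.

**Lemma 4.** *Let $\kappa>1/r^2=25/12$, and let $\eta$ be close enough to $\eta^*$. Then every minimizer of $w$ is uniform, and $(m(\beta),\beta)$ obeys (3). Its Fermi sea has $\mathcal E=w_{\min}$, the minimum of $w$.*

*Proof.* Let $F=f(1,\chi^*)$ be the maximum in Lemma 3. At $\chi^*$ the bands are gapped and all components are positive. So $f$ is smooth there, and $\nabla_\chi f=\mu\chi^*$ for some $\mu$. Convexity and $F>f(1,0)$ give $\mu>0$. Euler's identity gives $\partial_mf=F-\mu r^2$. Therefore

$$
\eta^*=F-\mu\Delta,\qquad\Delta=r^2-1/\kappa>0 .
$$

First take $\eta=\eta^*$. For any $\beta\neq0$ choose $m=|\beta|/r$. Lemma 2 applies because $\sqrt2\,r<1$, and it gives $f(m,\beta)\le mF$. This bound is trivial at $\beta=0$. Hence

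$$
w(\beta)\ge\Phi(m,\beta)\ge\Delta\,(m^2-2\mu m)\ge-\Delta\mu^2 . \tag{S5}
$$

At $\beta=\mu\chi^*$ the derivative $\partial_m\Phi$ vanishes at $m=\mu$, so the bound is attained. Any minimizer must give equality throughout (S5). It is then uniform, it has $m(\beta)=\mu$, and $\beta/\mu$ maximizes $f$ on the sphere. Lemma 3 gives (3).

The first two inequalities in (S5) also show that $w\to\infty$ as $|\beta|\to\infty$, uniformly for $\eta$ near $\eta^*$. For such $\eta$, all minimizers therefore stay close to those at $\eta^*$. In particular, $(m(\bar\beta),\bar\beta)$ still obeys the strict inequalities (3). If $\beta$ were not uniform, Lemma 2 would give

$$
w(\beta)\ge\Phi(m(\bar\beta),\beta)>\Phi(m(\bar\beta),\bar\beta)=w(\bar\beta),
$$

which contradicts minimality.

Finally, the Fermi sea of (2) has $p=\partial_mf$ and $b_a=\partial_{\chi_a}f$, with $f=mp+\sum_a\chi_ab_a$. At a minimizer, the stationarity conditions read $\chi_a=b_a$ and $m=\kappa(\eta-p)$. Substituting gives $w_{\min}=\kappa(p-\eta)^2-\sum_ab_a^2=\mathcal E$. ∎

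**Proposition.** *Under the same conditions, let $0\le\rho\le1$ be any random density matrix with a translation-invariant distribution. Then $\mathcal E[\rho]\ge w_{\min}$, where the site average is taken as the expectation. Equality implies that, almost surely, $\rho$ is a gauge transform of the lower-band projector of a Hamiltonian (2) obeying (3).*

*Proof.* Build $h$ from $\chi_{i,a}=\bar b_{i,a}$ and $m_i=m(\beta_i)$. Then $\overline{\rm tr}(h\rho)=-2\,\mathbb E(m_0p_0+|\beta_0|^2)$. Using $\kappa(p-\eta)^2\ge2m(\eta-p)-m^2/\kappa$, we find

$$
\begin{aligned}
\mathcal E&\ge\mathbb E\big[|\beta_0|^2+2m_0\eta-m_0^2/\kappa\big]+\overline{\rm tr}(h\rho)\\
&\ge\mathbb E\big[|\beta_0|^2+2m_0\eta-m_0^2/\kappa\big]-\tfrac12\overline{\rm tr}|h|\\
&\ge\mathbb E\,w(\beta_0)\ \ge\ w_{\min}.
\end{aligned}
$$

The second step uses $\overline{\rm tr}\,h=0$, and the third uses Lemma 1.

Suppose that equality holds. Then every $\beta_i$ minimizes $w$, so by Lemma 4 it is uniform, has no zero entry, and obeys (3). The equality case of Lemma 1 makes $\beta_i$ independent of $i$ and all fluxes zero. Thus $h$ is gauge equivalent to a gapped Hamiltonian (2). Equality in the second step then forces $\rho$ to be its lower-band projector. ∎

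## S5. From the Hubbard model to the large-N energy

**Strong coupling.** We use a local Schrieffer–Wolff transformation [30]. Let $q_i=n_i-2N$ and $H_0=\frac12\sum_iq_i^2$. Let $\hat b_{i,a}$ and $\hat p_i$ be the flavor averages of the operators that define $b_{i,a}$ and $p_i$. Their norms are at most 2. After dropping a constant,

$$
H/U=H_0+\epsilon A_1+\epsilon^2A_2,\qquad A_1=-\sum_{i,a}(\hat b_{i,a}+\hat b_{i,a}^\dagger),\qquad A_2=2\kappa\sum_i(\hat p_i-\eta)^2 .
$$

Number-conserving operators change $H_0$ by integers. For such an operator $X$, put $X(s)=e^{isH_0}Xe^{-isH_0}$ and

$$
\mathcal PX=\int_0^{2\pi}X(s)\frac{ds}{2\pi},\qquad\mathcal IX=i\int_0^{2\pi}(s-\pi)X(s)\frac{ds}{2\pi}.
$$

Then $[H_0,\mathcal IX]=X-\mathcal PX$. Both maps preserve the set of sites on which $X$ acts, and both are bounded independently of $N$. Set

$$
A_2'=A_2+\tfrac12[\mathcal IA_1,\,A_1+\mathcal PA_1],\qquad G=\epsilon\,\mathcal IA_1+\epsilon^2\,\mathcal IA_2' .
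$$

The operator $G$ is anti-Hermitian. Taylor's formula gives

$$
e^GHe^{-G}/U=H_0+\epsilon\,\mathcal PA_1+\epsilon^2\,\mathcal PA_2'+O(\epsilon^3L^3)
$$

in norm, since nested commutators of local sums are again local sums.

Each local term on the right commutes with $H_0$. It therefore commutes with the projector onto $q=0$ on its own sites. On the range of that projector, the terms of $\mathcal PA_1$ vanish and those of $\mathcal PA_2'$ reduce to the terms of $2H_{\rm ex}$, where

$$
H_{\rm ex}=\sum_i\Big[\kappa(\hat p_i-\eta)^2-\tfrac12\sum_a\{\hat b_{i,a},\hat b^\dagger_{i,a}\}\Big].
$$

The complementary projector is bounded by the sum of $q_i^2$ over those sites. Hence

$$
\pm\big(e^GHe^{-G}/U-H_0-2\epsilon^2H_{\rm ex}\big)\le C\epsilon H_0+C\epsilon^3L^3, \tag{S6}
$$

with $C$ independent of $N$ and $L$.

**Charge sector.** We have $\|H_{\rm ex}\|\le CL^3$, so any state with $q\equiv0$ shows that the ground-state energy is at most $CU\epsilon^2L^3$. By (S6), the transformed ground state then has $\langle H_0\rangle\le C\epsilon^2L^3$. Since $\|[G,q_i]\|\le C\epsilon$, the same bound holds for the original ground state. The doping bound follows from (S6) and $H_0\ge\frac12|\sum_iq_i|$. This proves (i).

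**Upper bound.** Put every flavor in the Fermi sea of Lemma 4. The operators $\hat b$ and $\hat p$ then have variance $O(1/N)$, so $\langle H_{\rm ex}\rangle/L^3\to w_{\min}$. Each $q_i$ has mean zero and variance at most $N$.

Now measure all $n_i$. This does not change $\langle H_{\rm ex}\rangle$, because $H_{\rm ex}$ commutes with them. Then restore $q_i=0$ one atom at a time. A surplus atom is removed by the channel with Kraus operators $c_{i\nu}n_i^{-1/2}$, where $\nu$ runs over the $4N$ modes. A missing atom is added by the particle–hole conjugate channel.

One removal changes $H_{\rm ex}$ by $n_i^{-1}\sum_\nu c_{i\nu}^\dagger[H_{\rm ex},c_{i\nu}]$. This is $O(1/N)$, since $\|[H_{\rm ex},c_{i\nu}]\|\le C/N$ and $n_i\ge2N$. The same holds for an addition. The total change per site is thus $O(N^{-1/2})$.

We obtain a trial state with $q\equiv0$ and $\langle H_{\rm ex}\rangle/L^3=w_{\min}+o(1)$. Comparing it with the ground state through (S6), we find

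$$
\langle H_{\rm ex}\rangle/L^3\le w_{\min}+o(1) \tag{S7}
$$

in the transformed ground state. The transformation changes a fixed local observable by $O(\epsilon)$, so (S7) also holds in the original ground state.

**The limit state.** Average the ground state over translations and flavor permutations, and pass to a subsequence along which all local expectation values converge. On operators that are even in each flavor, the flavors are commuting tensor factors.

Størmer's theorem [31] states that a permutation-invariant state on an infinite tensor product is a unique mixture of product states with identical factors. By uniqueness, the mixing measure is translation invariant. The one-flavor density matrix $\rho$ is therefore a random operator of the kind considered in the Proposition.

In $\hat b^\dagger\hat b$ and $\hat p^2$, the terms with two equal flavors have total weight $1/N$. Hence $\langle H_{\rm ex}\rangle/L^3$ converges to $\mathcal E[\rho]$. By (S7), equality holds in the Proposition.

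So $\rho$ is almost surely a gauge transform of the lower-band projector of a Hamiltonian (2) obeying (3). A fermionic state whose one-body density matrix is a projector is the corresponding Slater determinant. This proves (ii) and (iii). ∎
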